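\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bh}{\mathbf h}
\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\ESp}{ESp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\M}{M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Injective stability for symplectic $K_1$]{A short proof of optimal
injective stability for symplectic $K_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

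\begin{abstract}
We show by a direct matrix construction that, over any commutative ring, a
unimodular row of length $2n$ whose first entry is a $2(2n-1)!$-th power is the
first row of a symplectic matrix. This gives a short proof of Gupta's theorem
that $\Sp_{d-1}(A,I)\cap\ESp_{d+1}(A,I)=\ESp_{d-1}(A,I)$, where $I$ is a
principal ideal of a nonsingular affine algebra $A$ of dimension $d$ over an
algebraically closed field $k$. The proof applies to every odd $d\geq5$ with
$d!\in k^*$. We also obtain short proofs of his theorems on the symplectic
completion of relative unimodular rows and on the equality of elementary and
elementary symplectic orbits.
\end{abstract}

\maketitle

\noindent{\it Mathematics Subject Classification 13C10, 19A13, 19B14.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The rings of chief interest in this article are nonsingular affine algebras over
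an algebraically closed field $k$, although our main construction works over
$\ZZ$.

For a noetherian ring $R$ of dimension $d$, the map $\GL_n(R)/\E_n(R)\to K_1(R)$
is injective once $n\geq\max\{3,d+2\}$, by work of Bass--Milnor--Serre \cite{BMS}
and Vaserstein \cite{V1}. Nonsingular affine algebras over suitable fields do
better. Rao and van der Kallen \cite{RvdK} lowered $d+2$ to $d+1$, and Fasel, Rao
and Swan \cite{FRS} lowered it to $d$ over an algebraically closed field in which
$d!$ is invertible. The symplectic problem was studied along the same lines by
Basu, Chattopadhyay and Rao \cite{BR,CR,BCR}. Gupta \cite{G} reached the bound
$d-1$ for $d\equiv1\pmod4$, and showed by examples that it cannot be lowered.

We give a simpler proof of Gupta's stability theorem and of the two theorems that
lead up to it. The first of these is \cite[Theorem 1.1]{G}, which extends a result
of \cite{CR}.

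\begin{theorem}\label{orbits}
Let $I$ be an ideal of a commutative ring $R$. Then
$\bv\E_{2n}(R,I)=\bv\ESp_{2n}(R,I)$ for every $\bv\in\Um_{2n}(R)$.
\end{theorem}

The second is proved in \cite[Theorem 1.2]{G} for $d\equiv2\pmod4$ and
$d!\in k^*$.

\begin{theorem}\label{completion}
Let $d\geq2$ be even, and let $k$ be an algebraically closed field with
$(d-1)!\in k^*$. Then $\Um_d(A,I)=e_1\Sp_d(A,I)$ for every ideal $I$ of a
nonsingular affine $k$-algebra $A$ of dimension $d$.
\end{theorem}

The main theorem is the following. It contains \cite[Theorem 1.3]{G}, which
assumes $d\equiv1\pmod4$ and $(d+1)!\in k^*$. (For $d=1$ both sides are trivial.)

\begin{theorem}\label{main}
Let $d\geq5$ be odd, and let $k$ be an algebraically closed field with
$d!\in k^*$. For every principal ideal $I=(a)$ of a nonsingular affine $k$-algebra
$A$ of dimension $d$, the unit ideal included,
\[
\Sp_{d-1}(A,I)\cap\ESp_{d+1}(A,I)=\ESp_{d-1}(A,I).
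\]
\end{theorem}

Theorem \ref{main} follows from Theorem \ref{completion} by the isotopy argument
of \cite{RvdK}. In Theorem \ref{completion} one may assume, thanks to \cite{FRS},
that an entry of the row is a high power. The real task is to complete such a row
to a \emph{symplectic} matrix.

Gupta starts from the Suslin matrix of size $2^{d-1}$, which preserves an
alternating form when $d\equiv2\pmod4$. He reduces it to size $d$ in both the
linear and the symplectic group. To compare the two results he proves two relative
stability theorems for linear $K_1$, as well as Theorem \ref{orbits}, for which he
develops dilation and local--global principles. Syed \cite{S1} removed the
congruence condition in the absolute case of Theorem \ref{completion} by
cohomological methods. Banerjee and Chakraborty \cite{BC} proved Theorem
\ref{completion} for ideals with $A/I$ regular, and the analogue of Theorem
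\ref{main} for such ideals and odd $d\geq7$. They use relative symplectic Witt
groups, a relative Karoubi sequence and a relative form of Vorst's theorem.

The work closest to ours is Syed's symplectic version \cite{S2} of Suslin's
$n!$-theorem \cite{Su}. It completes the rows in question for algebras over
certain fields, including algebraically closed fields of characteristic $\neq2$.
Its proof uses $\mathbb A^1$-homotopy theory: affine representability, Morel's
degree theorem, and computations of homotopy sheaves by Asok and Fasel. It also
uses Theorem \ref{orbits}. We replace these arguments by an elementary proof of
the following.

\begin{theorem}\label{factorial}
Let $R$ be a commutative ring, $m=2n-1$, and
$(a,b_1,\dots,b_m)\in\Um_{2n}(R)$. Then
\[
(a^{2\cdot m!},b_1,\dots,b_m)\in e_1\Sp_{2n}(R).
\]
\end{theorem}

The case of an arbitrary commutative ring is posed as an open problem in
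\cite{S2}. Theorem \ref{factorial} settles it for lengths divisible by $4$. For
the other even lengths our exponent is twice Syed's, which makes no difference to
Theorems \ref{completion} and \ref{main}.

The proof of Theorem \ref{main} quotes four published results, stated below as
Lemma \ref{shift} and Theorems \ref{bertini}, \ref{frs} and \ref{vorst}. Gupta's
proof uses the same four, and we do not claim to simplify them. Everything else
is proved here.

{\bf In what follows, rings are commutative with identity, $I$ is an ideal, and
$k$ is an algebraically closed field.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

Matrices act on rows from the right. We write $1$ for an identity matrix, $e_i$
for its $i$-th row, and $e_{ij}$ for the matrix units. The set $\Um_r(R)$ of
unimodular rows consists of those $\bv\in R^r$ for which
$\bv\cdot\bw=\sum v_iw_i=1$ for some $\bw\in R^r$. Those congruent to $e_1$ modulo
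$I$ form $\Um_r(R,I)$. For $\bv\in\Um_r(R,I)$ we can take $\bw\equiv e_1\pmod I$,
by replacing $\bw$ with $e_1+(1-v_1)\bw$.

\begin{definition}[Elementary groups]
The group $\E_r(R)$ is generated by the matrices $E_{ij}(z)=1+ze_{ij}$, $i\neq j$.
The normal closure in it of the generators with $z\in I$ is $\E_r(R,I)$. We write
$\bv\sim\bv'$ when $\bv'\in\bv\E_r(R)$.
\end{definition}

Since $(x,y)\sim(y,-x)$, any entry of a row can be moved to the first place. A
unimodular row with a zero entry is equivalent to $e_1$, because elementary
operations turn that entry into $1$.

\begin{definition}[Symplectic groups]
Put $\psi=\sum_{i=1}^n(e_{2i-1,2i}-e_{2i,2i-1})$ and
$\omega(\bu,\bv)=\bu\psi\bv^t$. The adjoint $\alpha^*=\psi\alpha^t\psi^{-1}$
defines an anti-involution of $\M_{2n}(R)$, and
$\omega(\bu\alpha^*,\bv)=\omega(\bu,\bv\alpha)$. The isometry group of $\omega$ is
$\Sp_{2n}(R)=\{\alpha:\alpha\alpha^*=1\}$. Its elements congruent to $1$ modulo $I$
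form $\Sp_{2n}(R,I)$. We embed $\Sp_{2n-2}$ in $\Sp_{2n}$ by
$\sigma\mapsto1_2\perp\sigma$.
\end{definition}

\begin{definition}[Elementary symplectic groups]
Let $i\mapsto i'$ interchange $2l-1$ and $2l$ for each $l$. For $z\in R$ put
\[
se_{ii'}(z)=1+ze_{ii'},\qquad
se_{ij}(z)=1+ze_{ij}-(-1)^{i+j}ze_{j'i'}\quad(j\neq i,i').
\]
These matrices generate $\ESp_{2n}(R)$. The normal closure in it of the generators
with $z\in I$ is $\ESp_{2n}(R,I)$.
\end{definition}

\begin{lemma}\label{twomaps}
If two ring homomorphisms $\phi,\phi':S\to R$ agree modulo $I$, then
$\phi(\eta)^{-1}\phi'(\eta)\in\ESp_{2n}(R,I)$ for all $\eta\in\ESp_{2n}(S)$.
\end{lemma}

\begin{proof}
The two induced homomorphisms from $\ESp_{2n}(S)$ to
$\ESp_{2n}(R)/\ESp_{2n}(R,I)$ agree on the generators.
\end{proof}

We now state the four results that we quote. The first is from \cite{V2}.

\begin{lemma}[Vaserstein]\label{shift}
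Let $\bv\in\Um_r(R)$, $r\geq3$, $N\geq1$ and $1\leq i\leq r$. Then
$(v_1,\dots,v_i^N,\dots,v_r)\sim(v_1^N,v_2,\dots,v_r)$.
\end{lemma}

The second is the rank one case of Swan's Bertini theorem \cite[\S1]{Sw}.

\begin{theorem}[Swan]\label{bertini}
Let $A$ be a nonsingular affine $k$-algebra of dimension at most $r$, and let
$(x,y)\in\Um_2(A)$. For some $c\in A$, the ring $A/(x+cy)$ is zero or nonsingular
of dimension at most $r-1$.
\end{theorem}

\begin{theorem}[Fasel--Rao--Swan]\label{frs}
Let $A$ be a nonsingular affine $k$-algebra of dimension at most $3$, and let $N$
be a positive integer with $2N\in k^*$. Every orbit of $\E_3(A)$ in $\Um_3(A)$
contains a row of the form $(x^N,y,z)$.
\end{theorem}

Indeed, for a threefold, $\Um_3(A)/\E_3(A)$ is an $N$-divisible group
\cite[Propositions 5.1, 6.1, Theorem 7.2]{FRS} in which $N[x,y,z]=[x^N,y,z]$
\cite[Lemmas 7.1, 7.4]{FRS}. On a component of smaller dimension, adjoin variables
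to reach dimension $3$, and then set them equal to zero.

The last is the symplectic form of Vorst's theorem \cite{Vo}. It is the case of
the group $\Sp_{2n}$ in \cite[Theorem 1.3]{St}; see also \cite[Theorem 3.8]{BR}.

\begin{theorem}\label{vorst}
Let $A$ be a nonsingular affine $k$-algebra and $n\geq2$. If
$\eta(T)\in\Sp_{2n}(A[T])$ and $\eta(0)=1$, then $\eta(T)\in\ESp_{2n}(A[T])$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equality of orbits}

For $\bu\in R^{2n}$, let $\tau_{\bu}\in\Sp_{2n}(R)$ be the transvection
$\bv\mapsto\bv+\omega(\bv,\bu)\bu$. We show that an elementary operation on a
unimodular row can be carried out by four transvections. The computation comes
from a commutator relation in the orthogonal group acting on pairs $(\bv,\bw)$.
See Chintala \cite{C} for the link between that action and elementary orbits.

\begin{lemma}\label{four}
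Let $n\geq2$, and let $G\subset\Sp_{2n}(R)$ be the group generated by the
$\tau_{\bu}$. Then $\bv\E_{2n}(R)\subset\bv G$ for every $\bv\in\Um_{2n}(R)$. In
particular, $e_1\Sp_{2n}(R)$ is stable under $\E_{2n}(R)$.
\end{lemma}

\begin{proof}
Choose $\bw$ with $\bv\cdot\bw=1$. Then $\bu=\bw\psi$ satisfies
$\omega(\bv,\bu)=1$, so $\bv\tau_{\bu-\bv}=\bu$. Hence two rows that have product
$1$ with the same $\bw$ lie in the same $G$-orbit.

Given $i\neq j$ and $z\in R$, choose a third index $l$ and put
\begin{align*}
\bv'&=\bv+z(w_le_j-w_je_l),\\
\bw'&=\bw+v'_le_i-v'_ie_l,\\
\bv''&=\bv'-z(w'_le_j-w'_je_l).
\end{align*}
Then $1=\bv\cdot\bw=\bv'\cdot\bw=\bv'\cdot\bw'=\bv''\cdot\bw'$, so
$\bv''\in\bv G$. Since $w'_j=w_j$ and $w'_l=w_l-v_i$, we have
$\bv''=\bv+zv_ie_j=\bv E_{ij}(z)$.
\end{proof}

The later sections need only the last assertion of Lemma \ref{four}. To get
Theorem \ref{orbits} as well, we add Kopeiko's lemma that
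$\tau_{\bu}\in\ESp_{2n}(R)$ for all $\bu\in R^{2n}$ when $n\geq2$
\cite[Lemma 1.5]{K}.

\begin{proof}[Proof of Theorem \ref{orbits}]
We have $\ESp_{2n}(R,I)\subset\E_{2n}(R,I)$, with equality for $n=1$. Let $n\geq2$
and $\varepsilon\in\E_{2n}(R,I)$. Over the ring $S=\{(x,y)\in R\times R:x-y\in I\}$,
the row $(\bv,\bv)$ is unimodular and the matrix $(1,\varepsilon)$ lies in
$\E_{2n}(S)$. Lemma \ref{four} and Kopeiko's lemma give
$(\delta,\delta')\in\ESp_{2n}(S)$ with $\bv\delta=\bv$ and
$\bv\delta'=\bv\varepsilon$. Thus $\bv\varepsilon=\bv\delta^{-1}\delta'$, and
$\delta^{-1}\delta'\in\ESp_{2n}(R,I)$ by Lemma \ref{twomaps}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completion of factorial rows}

This section proves Theorem \ref{factorial}. Since $\Sp_2=\SL_2$, we assume
$n\geq2$, and we put $m=2n-1$. The plan is to write down a family of symplectic
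matrices after inverting $a$, and to choose the parameters so that the
denominators disappear.

The construction is modelled on three classical facts of topology. Rotating a
variable line gives a map $S^1\times\mathbb{CP}^m\to U(m+1)$ (see \cite{J}).
Multiplying linear polynomials gives a map $(\mathbb{CP}^1)^m\to\mathbb{CP}^m$ of
degree $m!$. A map from a product of spheres to a group can be corrected, one
factor at a time, so that it descends to the smash product. These facts only
motivate the formulas, and the proofs do not use them.

By a \emph{rank one projector} we mean a square matrix $p$ of trace $1$ whose
$2\times2$ minors vanish. It is idempotent, since
$\sum_jp_{ij}p_{jl}=p_{il}\sum_jp_{jj}$.

\begin{lemma}\label{rankone}
If $p\in\M_{2n}(R)$ is a rank one projector and $a\in R$ is a unit, then
$e_1+(a^2-1)e_1p\in e_1\Sp_{2n}(R)$.
\end{lemma}

\begin{proof}
The entries of $p\psi p^t$ and $p^t\psi p$ are sums of $2\times2$ minors of $p$, so
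$pp^*=p^*p=0$. Thus $p$, $p^*$ and $p_0=1-p-p^*$ are orthogonal idempotents, and
$\gamma=p_0+a^{-1}p+ap^*$ satisfies $\gamma\gamma^*=1$. The given row is the first
row of the invertible matrix $p_0+a^2p+p^*$. Multiplying it by $\gamma$ gives the
unimodular row
\[
\bu=e_1(p_0+ap+ap^*)=e_1+(a-1)e_1(p+p^*).
\]
Now
\[
-u_2=\omega(\bu,e_1)=(a-1)\bigl(\omega(e_1p,e_1)+\omega(e_1,e_1p)\bigr)=0.
\]
Hence $\bu\sim e_1$, and $\bu\in e_1\Sp_{2n}(R)$ by Lemma \ref{four}.
\end{proof}

We identify a row $(c_0,\dots,c_m)$ with the polynomial $\sum c_jX^j$. Given
$b_1,\dots,b_m\in R$ and $r\leq m$, define $f_{r,j}\in R$ by
\[
(1-b_1X)\cdots(1-b_rX)=1-f_{r,1}X-\dots-f_{r,r}X^r.
\]
For $r=m$ this product is the row $\bh=(1,-f_{m,1},\dots,-f_{m,m})$. Since
$b_1,\dots,b_r$ are roots of the reversed polynomial,
\begin{equation}\label{root}
b_i^r=f_{r,1}b_i^{r-1}+\dots+f_{r,r-1}b_i+f_{r,r}\qquad(1\leq i\leq r).
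\end{equation}

\begin{lemma}\label{projector}
Let $t_i,y_i\in R$ satisfy $t_i^2=t_i(1-b_i^my_i)$ for $1\leq i\leq m$. Then
$t_1\cdots t_m\bh$ is the first row of a rank one projector.
\end{lemma}

\begin{proof}
Let $L_i\subset R[X]$ be the $R$-module spanned by
\[
\ell_i=t_i(1-b_iX)\quad\text{and}\quad\ell_i'=(1-t_i)X-b_i^{m-1}y_i.
\]
The hypothesis gives $(1-t_i)\ell_i=-t_ib_i\ell'_i$ and
$t_i\ell'_i=-b_i^{m-1}y_i\ell_i$. So over a local $R$-algebra the span of
$\ell_i,\ell_i'$ has a single generator. If $1-t_i$ is a unit, we can take a monic
linear polynomial. Otherwise $t_i$ is a unit, and we can take $1-b_iX$. The
product $L=L_1\cdots L_m\subset R^{m+1}$ is therefore locally cyclic, and every
matrix with rows in $L$ has vanishing $2\times2$ minors.

Let $J$ be the ideal generated by the coefficients of $X,\dots,X^m$ in the
elements of $L$. Over a localization of $R/J$ at a prime, the product of the $m$
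generators above is constant. All of them are nonzero over the residue field, so
none is monic linear. Hence, in this local ring, every $t_i$ is a unit and
$\prod(1-b_iX)=1$. Then $b_i^m=0$ by \eqref{root}, and so $t_i=1$. This proves that
$1-t_1\cdots t_m\in J$.

Thus there are $q_1,\dots,q_m\in L$ such that the coefficients of $X^j$ in $q_j$
add up to $1-t_1\cdots t_m$. The matrix with rows
$\ell_1\cdots\ell_m,q_1,\dots,q_m$ has trace $1$ and first row $t_1\cdots t_m\bh$.
\end{proof}

The next lemma removes denominators, in the spirit of Quillen's argument in
\cite{Q}.

\begin{lemma}\label{denominators}
Let $R$ be a domain with fraction field $K$, let
$(a,c_1,\dots,c_r)\in\Um_{r+1}(R)$ with $a\neq0$, and let $F$ be a finite subset of
$R_a[Y_1,\dots,Y_r]$. There is $y\in K^r$ such that $s=\prod_{i=1}^r(1-c_iy_i)$
satisfies
\[
s\in1+Rc_1+\dots+Rc_r\qquad\text{and}\qquad sf(y)\in R\ \text{ for all }f\in F.
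\]
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=0$, then $a$ is a unit and $s=1$ works. For
$r\geq1$, choose $u\in(a,c_1,\dots,c_{r-1})$ with $u\equiv1\pmod{c_r}$. We may assume
$u\neq0$, for otherwise $c_r$ is a unit and we can take $u=a$.

The row $(a,c_1,\dots,c_{r-1})$ is unimodular over $R_u$. Write each $f\in F$ as
$\sum_jf_jY_r^j$, and apply the induction hypothesis over $R_u$ to the set of all
the $f_j$. This gives $y'\in K^{r-1}$ and the corresponding product $s'$. For large
$N$ we have
\[
u^N(s'-1)\in Rc_1+\dots+Rc_{r-1},\qquad u^Ns'f_j(y')\in R\ \text{ for all }f_j.
\]
Choose $y_r\in R$ with $1-c_ry_r=u^N$. Then $y=(y',y_r)$ and $s=u^Ns'$ have both
properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factorial}]
Every unimodular row of length $m+1$ is a homomorphic image of the row
$(x_0,\dots,x_m)$ over the domain
\[
\ZZ[x_0,\dots,x_m,x'_0,\dots,x'_m]\big/\bigl(\textstyle\sum x_ix_i'-1\bigr).
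\]
So we may assume that $R$ is a domain, with fraction field $K$, and that $a\neq0$.

\smallskip\noindent{\bf Step 1. A family of symplectic matrices.}
Put
\[
B=R_a[Y_1,\dots,Y_m],\qquad
C=B[t_1,\dots,t_m]\big/\bigl(t_i^2-t_i(1-b_i^mY_i):1\leq i\leq m\bigr).
\]
Lemmas \ref{projector} and \ref{rankone} give $g\in\Sp_{2n}(C)$ with
\begin{equation}\label{firstrow}
e_1g=e_1+(a^2-1)t_1\cdots t_m\bh.
\end{equation}
Let $\pi_i$ be the $B$-algebra endomorphism of $C$ that sends $t_i$ to $0$ and
fixes the other $t_j$. The $\pi_i$ are idempotent and commute. For $i=1,\dots,m$ in
turn, replace $g$ by $\pi_i(g)^{-1}g$. This preserves \eqref{firstrow}, because
$e_1\pi_i(g)=e_1$. It makes $\pi_i(g)=1$, and it preserves the equalities
$\pi_j(g)=1$ already obtained. In the end every $\pi_i$ kills $g-1$. The squarefree
monomials in the $t_i$ form a $B$-basis of $C$, so
\[
g=1+t_1\cdots t_m\,\mu(Y)\qquad\text{with }\mu(Y)\in\M_{2n}(B).
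\]

\smallskip\noindent{\bf Step 2. Choice of the parameters.}
Apply Lemma \ref{denominators} to the row $(a,b_1^m,\dots,b_m^m)$ and the entries
of $\mu$, obtaining $y$ and $s$. The homomorphism $C\to K$ given by
$Y_i\mapsto y_i$ and $t_i\mapsto1-b_i^my_i$ sends $g$ to the symplectic matrix
$1+s\mu(y)$, whose entries lie in $R$. Putting $c=(a^2-1)s$, we conclude that
\[
e_1+c\bh=(1+c,-cf_{m,1},\dots,-cf_{m,m})\in e_1\Sp_{2n}(R).
\]

\smallskip\noindent{\bf Step 3. Elementary operations.}
Adding multiples of the first entry to the others gives
$(1+c,f_{m,1},\dots,f_{m,m})$. The element $1+c-a^2=(a^2-1)(s-1)$ lies in the ideal
$(b_1^m,\dots,b_m^m)$, which is contained in $(f_{m,1},\dots,f_{m,m})$ by
\eqref{root}. Hence
\[
e_1+c\bh\sim(a^2,f_{m,1},\dots,f_{m,m}).
\]
For a unimodular row of the following shape, we use in turn \eqref{root}, Lemma
\ref{shift}, and the congruences $f_{r,j}\equiv f_{r-1,j}\pmod{b_r}$:
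\begin{align*}
&(x,f_{r,1},\dots,f_{r,r},b_{r+1},\dots,b_m)\\
&\qquad\sim(x,f_{r,1},\dots,f_{r,r-1},b_r^r,b_{r+1},\dots,b_m)\\
&\qquad\sim(x^r,f_{r,1},\dots,f_{r,r-1},b_r,b_{r+1},\dots,b_m)\\
&\qquad\sim(x^r,f_{r-1,1},\dots,f_{r-1,r-1},b_r,b_{r+1},\dots,b_m).
\end{align*}
Doing this for $r=m,m-1,\dots,1$ gives $e_1+c\bh\sim(a^{2\cdot m!},b_1,\dots,b_m)$.
Lemma \ref{four} finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}

Since Theorem \ref{factorial} holds for all rings, we can treat an ideal $I$ of a
$k$-algebra $A$ by working in the subring $D=k+I$. A row $\bv\in\Um_r(A,I)$ is
unimodular over $D$, because $\bv\cdot\bw=1$ for some $\bw\equiv e_1\pmod I$. The
next lemma is the reduction to threefolds of \cite{FRS}. As in
\cite[Theorem 4.4]{G}, we begin by cutting with the first entry.

\begin{lemma}\label{power}
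Let $A$ be a nonsingular affine $k$-algebra of dimension at most $r$, and let $N$
be a positive integer with $2N\in k^*$. Suppose that $r\geq4$, or that $r=3$ and
$I=A$. Then $\E_r(D)$ carries each $\bv\in\Um_r(A,I)$ to a row having an entry that
is an $N$-th power in $D$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=3$ being Theorem \ref{frs}. Let $r\geq4$, and
choose $\bw\equiv e_1\pmod I$ with $\bv\cdot\bw=1$. Apply Theorem \ref{bertini} to
$(v_1,\sum_{i\geq2}w_iv_i)$, and replace $v_1$ by $v_1+\sum_{i\geq2}cw_iv_i$. This is
achieved by elementary operations over $D$, since $cw_i\in I$ for $i\geq2$. We
still have $1-v_1\in I$, and now $\bar A=A/v_1A$ is zero or nonsingular of dimension
at most $r-1$.

For $x\in A$ we have $x-v_1x\in I$. So $D\to\bar A$ is surjective, and $v_1x\in D$
implies $x\in D$. Thus $D/v_1D=\bar A$. By induction, applied to the unit ideal of
$\bar A$, elementary operations make one entry of $(\bar v_2,\dots,\bar v_r)$ an
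$N$-th power. (This is trivial if $\bar A=0$.) Lift these operations to $D$. After
a multiple of $v_1$ is added to it, that entry is an $N$-th power in $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{completion}]
Let $\bv\in\Um_d(A,I)\subset\Um_d(D)$. Then $\bv=e_1\alpha$ for some
$\alpha\in\Sp_d(D)$. For $d=2$ this holds because $\Sp_2=\SL_2$. For $d\geq4$ it
follows from Lemma \ref{power} with $N=2(d-1)!$, together with Theorem
\ref{factorial} and Lemma \ref{four} over $D$. If $I=A$ we are done. Otherwise
$D/I=k$, so $\alpha$ is congruent modulo $I$ to some $\alpha_0\in\Sp_d(k)$, and
$e_1\alpha_0=e_1$. Then $\alpha_0^{-1}\alpha\in\Sp_d(A,I)$ has first row $\bv$.
\end{proof}

It remains to apply the isotopy argument of Rao and van der Kallen \cite{RvdK}, in
the symplectic form used in \cite{BCR,G}.

\begin{proof}[Proof of Theorem \ref{main}]
The right side is contained in the left by definition. Let $\sigma$ lie in the
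left side. Write $1_2\perp\sigma$ as a product of $\ESp_{d+1}(A)$-conjugates of
matrices $se_{ij}(ax)$ with $x\in A$. Replacing each $se_{ij}(ax)$ by $se_{ij}(Tx)$
gives $\delta(T)\in\Sp_{d+1}(A[T])$ with $\delta(0)=1$ and
$\delta(a)=1_2\perp\sigma$.

Let $J=\{f\in A[T]:f(0)=f(a)=0\}$. Then $e_1\delta\in\Um_{d+1}(A[T],J)$, and $A[T]$
is nonsingular of even dimension $d+1$. By Theorem \ref{completion},
$e_1\delta=e_1\alpha$ for some $\alpha\in\Sp_{d+1}(A[T],J)$. The symplectic matrix
$\delta\alpha^{-1}$ fixes $e_1$, so it induces an isometry of $e_1^\perp/A[T]e_1$.
In other words, its lower right block $\eta(T)$ of size $d-1$ is symplectic.

Since $\alpha(0)=\alpha(a)=1$, we have $\eta(0)=1$ and $\eta(a)=\sigma$. As
$d-1\geq4$, Theorem \ref{vorst} gives $\eta\in\ESp_{d-1}(A[T])$. Finally,
$\sigma=\eta(0)^{-1}\eta(a)\in\ESp_{d-1}(A,I)$ by Lemma \ref{twomaps}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
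\section{An example}

Take $n=2$ in Theorem \ref{factorial}. Steps 1 and 2 produce a matrix in
$\Sp_4(R)$, and Step 3 carries its first row to
\begin{align*}
&(a^2,\ b_1+b_2+b_3,\ -b_1b_2-b_1b_3-b_2b_3,\ b_1b_2b_3)\\
&\qquad\sim(a^6,\ b_1+b_2,\ -b_1b_2,\ b_3)\sim(a^{12},b_1,b_2,b_3).
\end{align*}
By \cite[Remark 3.3]{S2}, no exponent smaller than $12$ works for the universal
row over $\mathbb C$. The same remark shows that $2(2n-1)!$ is the least possible
exponent for every even $n$. Examples showing that the size $d-1$ in Theorem
\ref{main} cannot be lowered in general are given in \cite[\S6]{G}.

Our construction leaves the following part of Syed's problem unanswered.

\begin{question}
For odd $n\geq3$, does Theorem \ref{factorial} hold over every commutative ring
with $m!$ in place of $2\cdot m!$?
\end{question}

\end{document}
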